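\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\MSE}{\mathsf{MSE}}

\begin{document}

\title{Unlimited Sampling Without Calibration:\\ Rigidity, Recovery and the Critical Sampling Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unlimited sampling avoids saturation by folding a signal before it is sampled. Existing guarantees require a precise model of the folding circuit, a sampling rate that grows with the amplitude, or an input that decays. We show that for stationary Gaussian low-pass inputs none of these is needed. The encoder may switch, by an unknown rule with arbitrary memory, among countably many unknown analytic transfer curves. At every rate above the Nyquist rate its samples determine the input up to a gain, whatever the dynamic range. If saturation and noisy folding transients leave only a fraction $p$ of the samples on these curves, the critical rate is exactly $1/p$ times the Nyquist rate, and full knowledge of the encoder does not lower it. If a fraction $q$ of the samples lies on transients with arbitrary values, the factor is $1/(p-q)$, which is optimal in the worst case. One decoder, which is given no description of the circuit, attains these rates from finite records, with an error that vanishes as the record grows and the noise decreases. The results rest on a rigidity theorem: a bandlimited process that is an analytic, possibly multivalued, function of a Gaussian process filling the band, on more than a Nyquist density of samples, is a multiple of that process plus an independent offset.
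\end{abstract}

\begin{IEEEkeywords}
Analog-to-digital conversion (ADC), blind calibration, hysteresis, modulo sampling, nonlinear sampling theory.
\end{IEEEkeywords}

\section{Introduction}

The sampling theorem presumes a linear sensor, and no analog-to-digital converter (ADC) is linear over an unbounded range. The Unlimited Sensing Framework (USF) \cite{BKR} replaces saturation by a deliberate nonlinearity, the modulo fold, which is then undone digitally. Florescu, Krahmer and Bhandari \cite{FKB} observed that real circuits do not fold ideally, and proposed that the algorithm should absorb the imprecision of the hardware. This paper asks how far that proposal can go: how little may be known about the circuit, and what does this ignorance cost in sampling rate?

\subsection{Overview of the Unlimited Sensing Framework}

An ideal modulo encoder with threshold $\lambda$ subtracts from its input a residual with values in $2\lambda\Z$. A signal of bandwidth $\Omega$ can then be recovered, up to a constant, from samples with period $T<1/(2\Omega e)$, regardless of its amplitude \cite{BKR}. The argument depends on the lattice $2\lambda\Z$, which is preserved by finite differences.

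When the residual leaves the lattice, one can instead locate the folds individually \cite{FKB,BKP}. This takes more samples than there are folds, so the sampling rate becomes proportional to the amplitude.

\subsection{The Need for a Calibration-Free Model}

The model of \cite{FKB} has three parameters, all known to the decoder. We allow the following departures from it.
\begin{itemize}
\item \textbf{Unknown Transfer Curves.} The fold levels may be unevenly spaced, and the response between folds may be nonlinear and different on each segment. The circuit need not resemble a modulo map.
\item \textbf{Unknown Memory.} The segment in use may depend on the whole history of the input and on internal randomness. Hysteresis is one instance.
\item \textbf{Transients and Saturation.} Some samples lie on no useful segment, and the decoder is not told which ones.
\end{itemize}
No theorem for unknown hardware can cover every signal. If $g$ is bounded with bandwidth $\Omega/3$, then $g+g^3$ has bandwidth $\Omega$, and it is also $g$ seen through a smooth increasing curve. We therefore take Gaussian inputs, as in \cite{OTHSW}.

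\subsection{Contributions}

Let $p$ be the fraction of samples on the transfer curves and $q$ the fraction on transients. We
\begin{itemize}
\item prove that bandlimited Gaussian processes are rigid under multivalued analytic distortion (Theorem~\ref{th:rigid}).
\item show that the output of an unknown encoder determines its input, up to a gain, when $T<p\pi/\Omega$ for noisy transients and when $T<(p-q)\pi/\Omega$ for arbitrary ones (Theorem~\ref{th:unique}).
\item give a single decoder that attains these rates from finite, noisy records (Theorem~\ref{th:stable}).
\item prove that both rates are optimal, even for calibrated hardware and noiseless data (Theorem~\ref{th:converse}).
\item deduce that the encoder of \cite{FKB}, with short transients, can be inverted close to the Nyquist rate without knowing any of its parameters (Corollary~\ref{cor:FKB}).
\end{itemize}
These are statements about fundamental limits. The decoder is an exhaustive search, and the admissible noise level and record length are not explicit.

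\subsection{Related Work}

For finite-energy inputs, modulo samples are injective at every rate above Nyquist \cite{BK,RO}. This was extended to other nonlinearities that are invertible within the ADC range \cite{AME}, to hysteresis with general transients \cite{BJ}, and to nonuniform sampling, with stability under an energy bound \cite{RS}. These results use the decay of the input, which eventually stops the folding. Our inputs do not decay, and all of their samples may be distorted. Stationary Gaussian inputs were treated for an exact modulo map in \cite{OTHSW}, and with unknown spectrum in \cite{WHOW}. The method of \cite{BKP} allows unknown fold sizes at the price of two extra samples per fold.

Outside the USF, a known monotone distortion of a bandlimited signal can be inverted \cite{LM}, and an unknown invertible one can be estimated by minimizing out-of-band energy \cite{Dog}. The new difficulty here is that the inverse is multivalued, so exponentially many sequences of branches must be excluded. The factor $1/p$ is the one suggested by information dimension \cite{WV}, and a threshold of this form appears in \cite{MXM} for known nonlinearities and random sensing matrices.

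The proofs borrow several ideas. Dimensions are counted with the von Neumann trace (see \cite[Sec.~5]{AL}), and the passage to finite matrices follows the pattern of L\"uck's approximation theorem \cite{Luck}. Lemma~\ref{lem:gain} and the quantity $p-q$ are analogues of standard properties of Reed--Solomon codes. The last step of Theorem~\ref{th:rigid} is related to Szeg\H{o}'s theorem on finitely valued sequences with a spectral gap (see \cite{BSW}). The decoder uses the consensus principle of \cite{FB}.

\subsection{Notation}

We put $\rho=\Omega T/\pi$ and always assume $\rho<1$. A \emph{bandlimited sequence} is a real sequence of at most polynomial growth whose Fourier transform is supported in $[-\pi\rho,\pi\rho]$. A \emph{bandlimited process} is a stationary sequence with finite variance and spectral measure supported in this interval. Its paths are almost surely (a.s.) bandlimited sequences.

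The orthogonal projection of $\ell^2(\Z)$ onto its bandlimited elements is $B$, and $1_E$ is the projection onto the coordinates in $E$. The density of a stationary random set $E\subset\Z$ is $d(E)=\Pr(0\in E)$. We write $t_+=\max\{t,0\}$, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. For $u,v\in\R^n$, with indices taken modulo $n$,
\[
\MSE(u,v)=\frac{\|u-v\|^2}{n},\qquad
\Err_w(u,v)=\frac1{nw}\sum_{k=1}^n\min_{\pm}\sum_{i=0}^{w-1}\big(u[k+i]\pm v[k+i]\big)^2 .
\]
Thus $\Err_w$ allows one choice of sign per window of length $w$, and $\Err_1\le\Err_w\le\MSE$.

\subsection{Organization of the Paper}

Section~\ref{sec:model} introduces the model and the recovery results. Section~\ref{sec:low} shows that the rates cannot be lowered, and Section~\ref{sec:ex} treats specific encoders. The longer proofs are collected in Section~\ref{sec:proofs}, and open questions in Section~\ref{sec:concl}.

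\section{Sampling with an Unknown Encoder}\label{sec:model}

\subsection{The Generalized Modulo Encoder}\label{sec:FKB}

The encoder of \cite{FKB} has a threshold $\lambda$, a hysteresis $h\in[0,2\lambda)$ and a transient duration $\alpha$. It keeps an integer count $j$, which increases by one when $g(t)-(2\lambda-h)j$ reaches $\lambda$ and decreases by one when this quantity reaches $-\lambda$. The output is $g(t)-(2\lambda-h)j$, except that each jump is spread over a time $\alpha$.

Apart from the transients, a plot of output against input therefore lies on countably many curves. This is the only feature that we retain.

\subsection{The Proposed Switching Encoder}

\begin{definition}[Admissible Input]
An admissible input is a centered stationary Gaussian process $g$ of variance $A^2$ whose spectral density is bounded, is positive almost everywhere on some interval $[-\Omega',\Omega']$ with $\Omega'\le\Omega$, and vanishes elsewhere. It \emph{fills the band} if $\Omega'=\Omega$. We use the same terms for the normalized samples $x[k]=g(kT)/A$.
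\end{definition}

Admissible inputs are ergodic. The amplitude $A$ is arbitrary. It cannot be distinguished from an unknown gain in the hardware, so the object to recover is $x$.

\begin{definition}[Switching Encoder]\label{def:enc}
A switching encoder produces states $s[k]$ in a countable set and outputs $z[k]\in\R$ such that $(x,s,z)$ is stationary and ergodic. Each state $s$ has one of three types.
\begin{itemize}
\item \emph{Regular}: $z[k]=\phi_s(x[k])$, where the \emph{branch} $\phi_s$ is nonconstant and real-analytic on an open interval containing $x[k]$.
\item \emph{Saturated}: $z[k]$ is a constant that depends on $s$.
\item \emph{Transient}: $z[k]$ is unrestricted.
\end{itemize}
Let $p$ and $q$ be the probabilities that $s[0]$ is regular and transient, respectively. The transients are \emph{diffuse} if, given $(x,s)$, their outputs are independent and have uniformly bounded densities on a fixed bounded interval. We set $q^*=0$ for diffuse transients and $q^*=q$ otherwise.
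\end{definition}

Nothing further is assumed about how the state is chosen. Transients in a bounded range are diffuse as soon as they carry independent bounded noise with a bounded density, however weak. Our sampling condition is
\begin{equation}\label{eq:rate}
T<(p-q^*)\frac{\pi}{\Omega},\qquad\text{that is,}\qquad p-q^*>\rho .
\end{equation}
Without saturation and transients, \eqref{eq:rate} is the Nyquist condition.

\subsection{Uniqueness via Rigidity}

The redundancy of a set $E$ of samples is described by its space of \emph{parity checks}
\[
\cN_E=\{a\in\ell^2(E):Ba=0\},
\]
with orthogonal projection $\Pi_E$. A uniformly bounded random operator $X$ on $\ell^2(\Z)$ is \emph{equivariant} if it is a function of a stationary process and shifting the process shifts both indices of $X$. Its trace is $\tau(X)=\mathbb{E}X_{00}$. For a projection this is the dimension per sample; for example, $\tau(B)=\rho$. The following lemma is proved in Section~\ref{sec:proofs}.

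\begin{lem}[Number of Parity Checks]\label{lem:dim}
If $E$ is stationary and ergodic, then $\tau(\Pi_E)=(d(E)-\rho)_+$.
\end{lem}

A small change of the input is multiplied, sample by sample, by the slopes of the branches in use. The parity checks detect every such multiplier except a constant one.

\begin{lem}[Only Constant Gains Pass the Checks]\label{lem:gain}
Let $D$ be a bounded real diagonal matrix, let $(E,D)$ be stationary and ergodic, and let $d(E)>\rho$. If $\Pi_EDB=0$ a.s., then there is a constant $c$ such that a.s.\ $D_{kk}=c$ for all $k\in E$.
\end{lem}
\begin{proof}
Taking adjoints gives $D\cN_E\subset\cN_E$. Since $D$ is self-adjoint, its spectral projections also preserve $\cN_E$. If the claim fails, there is a $t$ such that $E_1=\{k\in E:D_{kk}\le t\}$ and $E_2=E\setminus E_1$ have densities $d_1,d_2>0$. Then $\cN_E=\cN_{E_1}\oplus\cN_{E_2}$, and Lemma~\ref{lem:dim} gives
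\[
d_1+d_2-\rho=(d_1-\rho)_++(d_2-\rho)_+ .
\]
The right side is one of $0$, $d_1-\rho$, $d_2-\rho$ and $d_1+d_2-2\rho$. Each is smaller than the left side, a contradiction.
\end{proof}

The next two results (proved in Section~\ref{sec:proofs}) turn this infinitesimal statement into a global one.

\begin{theo}[Rigidity]\label{th:rigid}
Let $(x,\tx)$ be stationary and ergodic, where $x$ is admissible and fills the band, and $\tx$ is any bandlimited process. Let $\psi_1,\dots,\psi_J$ be real-analytic on compact intervals $I_1,\dots,I_J$, and suppose that
\[
\Pr\big(x[0]\in I_j\text{ and }\tx[0]=\psi_j(x[0])\text{ for some }j\big)>\rho .
\]
Then $\tx=cx+b$, where $c$ is the constant slope of one of the $\psi_j$, the process $b$ is independent of $x$, and the law of $b[0]$ has an atom. If $\tx[0]$ is standard normal, then $c=\pm1$ and $b=0$.
\end{theo}

An \emph{arc} is the graph of a real-analytic function with nonvanishing derivative on a compact interval. Apart from countably many points, each branch is a countable union of arcs.

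\begin{prop}[Agreement Forces Equality]\label{prop:agree}
Let $(x,s,z)$ be as in Definition~\ref{def:enc}, let $\tx$ be admissible, and let $(x,s,z,\tx)$ be stationary and ergodic. Suppose that a finite union of arcs $\Gamma$ satisfies
\[
\Pr\big((\tx[0],z[0])\in\Gamma\big)>\rho+q^* .
\]
Then $\tx=x$ a.s.\ or $\tx=-x$ a.s. The first case holds if all branches and all arcs of $\Gamma$ are increasing.
\end{prop}

\begin{theo}[Uniqueness Without Calibration]\label{th:unique}
Let $(x,s,z)$ and $(\tx,\widetilde s,\widetilde z)$ be two admissible inputs with switching encoders, each satisfying \eqref{eq:rate}. The spectra, branches and switching rules may differ. If the two systems are jointly stationary and $z=\widetilde z$, then a.s.\ $\tx=x$ or $\tx=-x$.
\end{theo}
\begin{proof}
Each system is ergodic, so it has the same law in almost every ergodic component of the pair. We may therefore assume that the pair is ergodic. Adding the two conditions \eqref{eq:rate} shows that $\widetilde p>\rho+q^*$ or $p>\rho+\widetilde q^{\,*}$, say the first. Then finitely many arcs from the branches of the second encoder satisfy the hypothesis of Proposition~\ref{prop:agree}.
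\end{proof}

Two systems with the same output law can always be coupled in this way: draw $z$, and then draw the two systems conditionally independently. Moreover, one realization of an ergodic process a.s.\ reveals its law. Hence the output sequence alone determines $x$ up to one global sign.

\subsection{Reconstruction via Consensus}

We now observe $y[k]=z[k]+\eta[k]$ for $k=1,\dots,n$, where the noise is arbitrary subject to $|\eta[k]|\le\delta$. The decoder looks for a plausible input whose plot against $y$ lies on a few curves. It uses two classes.

\subsubsection{Candidate Inputs}
Let $\mathcal G$ be a weakly compact family of laws of admissible sequences that contains the law of $x$. For example, $\mathcal G$ may consist of all admissible laws whose spectral density lies between two fixed positive constants on its support. For $u\in\R^n$, let $\operatorname{emp}(u)$ be the law of a uniformly random shift of the periodic extension of $u$. Distances between laws refer to a fixed metric for weak convergence.

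\subsubsection{Candidate Curves}
Let $\mathcal C_M$ consist of the unions of $M$ arcs, not necessarily distinct, of the following kind. The interval $I$ lies in $[-M,M]$. The function is holomorphic and bounded by $M$ on the open complex $1/M$-neighborhood of $I$, and its derivative has modulus at least $1/M$ on $I$.

By Montel's theorem, $\mathcal C_M$ is compact in the Hausdorff metric. It is invariant under a change of sign of the input, and it contains any given finite union of arcs once $M$ is large. Let $\mathcal C_M^+$ be the compact subfamily built from increasing arcs.

\begin{algorithm}[h]
\caption{Recovery by Maximum Consensus.}\label{alg}
\textbf{Data:} $y\in\R^n$, $\mathcal G$, $M$, $\delta$.\qquad \textbf{Result:} $\tx\in\R^n$.
\begin{enumerate}
\item Call $u\in\R^n$ feasible if $\|u\|^2\le(1+\delta)n$ and $\operatorname{emp}(u)$ is within $\delta$ of $\mathcal G$.
\item For feasible $u$ and $\Gamma\in\mathcal C_M$, count the indices $k$ for which $(u[k],y[k])$ is within $\delta$ of $\Gamma$.
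\item Return the first component $\tx$ of any pair that maximizes this count.
\end{enumerate}
\end{algorithm}

The algorithm is not given the branches, the states, the fold times, the amplitude or the exact bandwidth. Its guarantee (proved in Section~\ref{sec:proofs}) is the following.

\begin{theo}[Recovery from Noisy Records]\label{th:stable}
Assume \eqref{eq:rate}. For every sufficiently large $M$ and every window length $w$, almost surely
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup\ \Err_w(\tx,x)=0,
\]
where the supremum is over all noise sequences bounded by $\delta$ and all outputs of Algorithm~\ref{alg}. If all branches are increasing and the algorithm uses $\mathcal C_M^+$, the same holds with $\MSE$ in place of $\Err_w$.
\end{theo}

\section{Sampling at Low Rates}\label{sec:low}

Below the rate in \eqref{eq:rate}, recovery fails even for a decoder that knows the law of the whole system and sees noiseless data. We state this for the weakest error measure, $\Err_1$. The proof is in Section~\ref{sec:proofs}.

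\begin{theo}[Optimality of the Rates]\label{th:converse}
\leavevmode
\begin{enumerate}
\item[a)] Let $x$ fill the band. Consider any switching encoder whose transients are diffuse or absent and whose state $s[0]$ has finite entropy. If $T>p\pi/\Omega$, there is an $\epsilon>0$ such that $\Pr(\Err_1(\tx,x)\le\epsilon^2)\to0$ for every sequence of estimators $\tx$ based on $z[1],\dots,z[n]$.
\item[b)] Let $p>q\ge0$, $p+q\le1$ and $T>(p-q)\pi/\Omega$. There are an admissible input and a switching encoder with these values of $p$ and $q$ for which no sequence of estimators has $\Err_1\to0$ in probability.
\end{enumerate}
\end{theo}

Thus, for \emph{each} encoder in part a), the critical sampling period is $p\pi/\Omega$, and it is the same with and without calibration. A noisy transient costs as much as one missing sample. An arbitrary transient can cost as much as two.

\section{Examples}\label{sec:ex}

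\subsection{Modulo with Hysteresis and Transients}

\begin{cor}[Uncalibrated Modulo Hysteresis]\label{cor:FKB}
Let an admissible input drive the encoder of Section~\ref{sec:FKB} in steady state. The transients may have any profile of duration $\alpha$, and the output may be distorted by any strictly increasing real-analytic function. Put
\[
q_0=\frac{\alpha\Omega}{\pi}\Big(1+\frac{\sqrt{2\pi}\,A}{2\lambda-h}\Big).
\]
If $T<(1-2q_0)\pi/\Omega$, then \eqref{eq:rate} holds, and Algorithm~\ref{alg} with $\mathcal C_M^+$ recovers $x$ in $\MSE$ as in Theorem~\ref{th:stable}.
\end{cor}
\begin{proof}
After $g$ has risen monotonically by more than $2\lambda$, the count $j$ no longer depends on its initial value. Such rises occur arbitrarily far in the past. The steady state is therefore a time-invariant function of $g$, and the system is stationary and ergodic.

Call a sample transient if a fold occurred in the preceding time $\alpha$. Otherwise take $j$ as its state, which has an increasing branch. Then $p=1-q$, and $q$ is at most $\alpha$ times the mean number of folds per unit time.

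Every fold is an upcrossing of a level in $\lambda+(2\lambda-h)\Z$ or a downcrossing of a level in $-\lambda+(2\lambda-h)\Z$. By Rice's formula \cite{CL}, the crossings of a level $t$ in one direction have rate at most $\frac{\Omega}{2\pi}e^{-t^2/(2A^2)}$. Over either family of levels, the sum of $e^{-t^2/(2A^2)}$ is at most $1+\sqrt{2\pi}A/(2\lambda-h)$. Hence $q\le q_0$ and $p-q\ge1-2q_0$.
\end{proof}

There is no bound on the number of folds between two samples, and $\alpha\le T$ is not required. For instance, if $A=100(2\lambda-h)$ and $\alpha\Omega=10^{-4}$, oversampling by $2\%$ suffices. For inputs of that size, the separation condition in \cite[Lemma~4]{FKB} asks for an oversampling factor above $600$. In return, \cite{FKB} gives a fast algorithm and explicit error bounds.

\subsection{Other Nonlinearities}

\subsubsection{General Folding}
Sawtooth maps with uneven teeth, triangular folding and sinusoidal folding all have $p=1$. Every rate above Nyquist suffices for them. For the ideal modulo encoder this cannot be improved, because at the Nyquist rate a flat spectrum gives independent samples.

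\subsubsection{Unsigned Samples}
The map $g\mapsto|g|$ has $p=1$. Recovery of all real bandlimited functions from unsigned samples is known at twice the Nyquist rate \cite{Thakur}. For Gaussian inputs, every rate above Nyquist suffices.

\subsubsection{Clipping}
An ADC that clips at $\pm\lambda$ has $q=0$ and $p=\operatorname{erf}(\lambda/(\sqrt2A))$. For an input that fills the band, the critical period is exactly $p\pi/\Omega$, even if the response inside the range is an unknown nonconstant analytic curve.

\section{Proofs}\label{sec:proofs}

We use three classical results.
\begin{enumerate}
\item[(F1)] A bandlimited sequence that vanishes on a set of density greater than $\rho$ among the negative integers is zero. Indeed, it extends to an entire function of exponential type at most $\pi\rho$ with polynomial growth on $\R$. By Levinson's theorem \cite[Ch.~III]{Koosis}, the zeros of such a nonzero function in the left half-plane have density at most $\rho$.
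\item[(F2)] If $x$ is admissible and fills the band, then for each $\kappa>0$ there is a $\sigma>0$ such that, for large $n$, the covariance matrix of $(x[1],\dots,x[n])$ has at least $(\rho-\kappa)n$ eigenvalues above $\sigma^2$. This follows from Szeg\H{o}'s distribution theorem \cite[Ch.~5]{GS}.
\item[(F3)] If a stationary factor of an i.i.d.\ sequence is jointly stationary with a process of zero entropy, the two are independent \cite[Part~I]{Fur}.
\end{enumerate}
We also use two elementary bounds. A ball of radius $r'$ in $\R^m$ is covered by $(1+2r'/r)^m$ balls of radius $r$. A ball of radius $r\sqrt n$ in $\R^m$ has volume $(\pi n)^{m/2}r^m/\Gamma(m/2+1)\le e^{\pi n}r^m$. Consequently, if a Gaussian vector $\xi\in\R^n$ has $m$ covariance eigenvalues above $\sigma^2$, then
\begin{equation}\label{eq:ball}
\Pr\big(\|\xi-u\|\le r\sqrt n\big)\le e^{\pi n}(r/\sigma)^m\qquad\text{for all }u\in\R^n .
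\end{equation}
Below, $C$ denotes constants that depend on neither $n$ nor the small parameter $\delta$ or $\epsilon$.

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
For equivariant $X$, stationarity gives
\[
\tau(X^*X)=\sum\nolimits_k\mathbb{E}X_{k0}^2=\sum\nolimits_k\mathbb{E}X_{0k}^2=\tau(XX^*).
\]
This number is positive unless $X=0$ a.s. Applying the identity to the partial isometry in the polar decomposition of $X$ shows that
\begin{equation}\label{eq:rank}
\text{the projections onto }(\ker X)^\perp\text{ and onto }\overline{\operatorname{ran}X}\text{ have equal traces.}
\end{equation}

Let $d(E)>\rho$ and $X=1_EB$. By the ergodic theorem and (F1), $X$ is a.s.\ injective on $\operatorname{ran}B$, so both traces in \eqref{eq:rank} equal $\rho$. The space $\cN_E$ is the orthogonal complement of $\operatorname{ran}X$ in $\ell^2(E)$. Hence $\tau(\Pi_E)=d(E)-\rho$.

If $d(E)\le\rho$, add an independent Bernoulli set to obtain an ergodic $E'\supset E$ with $d(E')>\rho$. Then $\tau(\Pi_E)\le\tau(\Pi_{E'})=d(E')-\rho$, which can be made arbitrarily small.
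\end{proof}

We next pass to finite records. Let $V_n\subset\R^n$ consist of the vectors whose discrete Fourier transform is supported on frequencies of modulus at most $\pi\rho+n^{-1/2}$. Its dimension is $d_n=\rho n+o(n)$, and $B_n$ denotes the projection onto it. Given $E$, let $\Pi_n$ project onto the vectors in $V_n^\perp$ that are supported in $E$. Sequences and diagonal matrices are restricted to $\{1,\dots,n\}$ without change of notation.

\begin{lem}[Finite Records]\label{lem:finite}
\leavevmode
\begin{enumerate}
\item[a)] Every bandlimited process $u$ satisfies $\mathbb{E}\|u-B_nu\|^2=O(\sqrt n)$.
\item[b)] Let $(E,D)$ be stationary and ergodic, with $D$ bounded and diagonal and $d(E)>\rho$. Let $(X,X_n)$ be $(DB,DB_n)$ or $(D,D)$. Unless $\Pi_EX=0$ a.s., there is a $\kappa>0$ such that a.s., for large $n$, the matrix $\Pi_nX_n$ has at least $\kappa n$ singular values above $\kappa$.
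\end{enumerate}
\end{lem}
\begin{proof}
a) The vector $(e^{i\omega k})_{k\le n}$ has energy $O(n^{-1}t^{-2})$ at a discrete frequency at distance $t$ from $\omega$. For $|\omega|\le\pi\rho$, the sum over the excluded frequencies is $O(\sqrt n)$. Integrate this against the spectral measure of $u$.

b) For every noncommutative polynomial $f$, a.s.
\begin{equation}\label{eq:moments}
\tfrac1n\operatorname{tr}f(B_n,1_E,D)\to\tau\big(f(B,1_E,D)\big).
\end{equation}
To see this, replace the symbols of $B_n$ and $B$ by a fixed Fej\'er mean of the indicator of the band. The matrices become banded, and \eqref{eq:moments} becomes the ergodic theorem. All factors have bounded norm, so by the Cauchy--Schwarz inequality the replacement changes both sides, in the limit, by at most a constant times the $L^2$ error of the Fej\'er mean. This error is arbitrarily small.

The operator $K=B+1_{E^c}$ satisfies $0\le K\le2I$ and has kernel $\cN_E$. Likewise, $\Pi_n$ projects onto the kernel of $K_n=B_n+1_{E^c}$. Put $R=(I-K/2)^m$ and $R_n=(I-K_n/2)^m$. Since $\operatorname{rank}\Pi_n\ge|E\cap[1,n]|-d_n$, equation \eqref{eq:moments} and Lemma~\ref{lem:dim} give
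\[
\limsup_n\tfrac1n\|R_n-\Pi_n\|_F^2=\limsup_n\tfrac1n\big(\operatorname{tr}R_n^2-\operatorname{rank}\Pi_n\big)\le\tau(R^2)-\tau(\Pi_E).
\]
As $m\to\infty$, $R$ converges strongly to $\Pi_E$, and the right side tends to zero. Together with \eqref{eq:moments}, this yields $\frac1n\|\Pi_nX_n\|_F^2\to\tau(X^*\Pi_EX)>0$. The singular values of $\Pi_nX_n$ are bounded, so a positive fraction of them is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let the label $j[k]$ be the first $j$ with $x[k]\in I_j$ and $\tx[k]=\psi_j(x[k])$, or $0$ if there is none. Given a sequence of labels and a sequence $u$, put $E=\{k:j[k]\ne0\}$ and
\[
\Psi(u)[k]=\psi_{j[k]}(u[k]),\qquad D(u)_{kk}=\psi_{j[k]}'(u[k])\qquad(k\in E),
\]
with value $0$ outside $E$. For the actual labels, $d(E)>\rho$.

\emph{Step 1: the slopes are constant.} We show that $\Pi_ED(x)B=0$ a.s. Suppose not. Take $\kappa$ from Lemma~\ref{lem:finite}b) and fix $\delta\in(0,1)$. Let $\mathcal S_n$ be the set of $u\in\R^n$ for which some label sequence, with $u[k]\in I_{j[k]}$ on $E$, satisfies
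\begin{enumerate}
\item[(i)] $\|u\|\le2\sqrt n$ and $\|u-B_nu\|\le\delta^2\sqrt n$;
\item[(ii)] $\|\Pi_n\Psi(u)\|\le\delta^2\sqrt n$;
\item[(iii)] $\Pi_nD(u)B_n$ has at least $\kappa n$ singular values above $\kappa$.
\end{enumerate}
For the actual labels, $\Pi_n\Psi(x)=\Pi_n\tx=\Pi_n(\tx-B_n\tx)$. Hence Lemma~\ref{lem:finite} and the ergodic theorem give
\begin{equation}\label{eq:likely}
\Pr(x\in\mathcal S_n)\to1 .
\end{equation}
We contradict this by covering $\mathcal S_n$ at two scales.

By (i), $\mathcal S_n$ is covered by $(5/\delta)^{d_n}$ balls of radius $2\delta\sqrt n$. Tile $\R^n$ by cubes of side $\delta$. The cubes that meet one of these balls lie in the concentric ball of radius $3\delta\sqrt n$, so there are at most $3^ne^{\pi n}$ of them. There are $(J+1)^n$ label sequences. We can therefore split $\mathcal S_n$ into at most $C^n\delta^{-d_n}$ classes, each with one cube and one label sequence.

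Fix a point $u_0$ of a class. Let $u$ be any point of the same class and put $v=u-u_0$. Every coordinate of $v$ has modulus at most $\delta$, so Taylor's formula gives
\[
\|\Psi(u)-\Psi(u_0)-D(u_0)v\|\le C\delta^2\sqrt n .
\]
The matrix $\Pi_n$ is the same throughout the class. By (i) and (ii),
\[
\|v-B_nv\|\le2\delta^2\sqrt n,\qquad\|\Pi_nD(u_0)B_nv\|\le C\delta^2\sqrt n .
\]
The right singular vectors counted in (iii) for $u_0$ lie in $V_n$. Their orthogonal complement $V'$ in $V_n$ has dimension at most $d_n-\kappa n$, and the last display shows that $v$ is within $C\delta^2\sqrt n$ of $V'$. Since $\|v\|\le\delta\sqrt n$, the class is covered by $(3/\delta)^{d_n-\kappa n}$ balls of radius $C\delta^2\sqrt n$.

In total, $C^n\delta^{\kappa n-2d_n}$ such balls cover $\mathcal S_n$. By \eqref{eq:ball} and (F2), applied with $\kappa/4$, each has probability at most $C^n\delta^{2(\rho-\kappa/4)n}$. Thus
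\[
\Pr(x\in\mathcal S_n)\le C^n\delta^{\kappa n/2-o(n)} .
\]
For small $\delta$ this tends to zero, contradicting \eqref{eq:likely}. So $\Pi_ED(x)B=0$, and Lemma~\ref{lem:gain} gives a constant $c$ with $\psi_{j[0]}'(x[0])=c$ a.s.\ on $\{0\in E\}$.

\emph{Step 2: the offset takes finitely many values on $E$.} Let $j\neq0$ be a label of positive probability. Since $x[0]$ has a density, $\psi_j'=c$ on a set of positive Lebesgue measure. By analyticity, $\psi_j$ is affine with slope $c$. Hence the bandlimited process $b=\tx-cx$ satisfies $\Pr(b[0]\in\Lambda)>\rho$ for a finite set $\Lambda$. In particular, the law of $b[0]$ has an atom.

\emph{Step 3: the offset is independent of $x$.} Define a finitely valued process by $\beta[k]=b[k]$ if $b[k]\in\Lambda$ and $\beta[k]=*$ otherwise. Almost every path of $b$ is a bandlimited sequence that lies in $\Lambda$ on a set of negative integers of density greater than $\rho$. Two such paths with the same $(\beta[k])_{k<0}$ coincide, by (F1).

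An injective Borel map has a Borel inverse on its image, so $b$ is a.s.\ a measurable function of $(\beta[k])_{k<0}$. The same is then true of $\beta[0]$, and $\beta$ has zero entropy. The process $x$ has a spectral density, so it is a moving average of i.i.d.\ Gaussian variables. By (F3), $x$ is independent of $\beta$, and hence of $b$.

Finally, if $\tx[0]$ is standard normal, independence gives $\mathbb{E}e^{i\theta b[0]}=e^{-(1-c^2)\theta^2/2}$. Then $b[0]$ is centered normal with variance $1-c^2$. It has an atom, so $c^2=1$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:agree}]
Let $\theta_1,\dots,\theta_J$ be the functions whose graphs form $\Gamma$. Let $j[k]$ be the first arc that contains $(\tx[k],z[k])$, or $0$ if there is none. Then $E=\{k:j[k]\ne0\}$ has density greater than $\rho+q^*$.

\emph{Saturated samples.} If $0\in E$ and $s[0]$ is saturated, then $\tx[0]$ lies in a fixed countable set. This has probability zero.

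\emph{Transient samples.} Let $F$ be the set of transient indices in $E$. We claim that $d(F)\le q^*$. This is immediate unless the transients are diffuse. Suppose that they are, and that $d(F)>0$.

By Lemma~\ref{lem:dim}, $\tau(\Pi_{E\setminus F})<\tau(\Pi_E)$, so $\Pi_E1_F$ is not a.s.\ zero. Apply Lemma~\ref{lem:finite} with $X=1_F$, and fix $\delta\in(0,1)$. With probability tending to one, some label sequence has the following two properties.
\begin{itemize}
\item The matrix $\Pi_n1_F$ has at least $\kappa n$ singular values above $\kappa$.
\item The vector $u$ with $u[k]=\theta_{j[k]}^{-1}(z[k])$ on $E$ and $u[k]=0$ elsewhere is well defined, and $\|\Pi_nu\|\le\delta\sqrt n$.
\end{itemize}
Now condition on $(x,s)$ and fix a deterministic label sequence with the first property. This fixes $\Pi_n$, the set $F$ and the entries of $u$ outside $F$. Where they are defined, the entries in $F$ are bounded and have joint density at most $C^n$.

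In the basis of right singular vectors of $\Pi_n1_F$, the second property confines $\lceil\kappa n\rceil$ coordinates of $u|_F$ to a ball of radius $\delta\sqrt n/\kappa$. The other coordinates lie in a ball of radius $C\sqrt n$. The second property therefore has probability at most $C^n\delta^{\kappa n}$. Summing over the $(J+1)^n$ label sequences and taking $\delta$ small gives a total that tends to zero. This contradiction proves the claim.

\emph{Regular samples.} It follows that, with probability greater than $\rho$, we have $0\in E$ and $s[0]$ regular. The inequality remains true if we also require $(x[0],z[0])$ to lie on a suitable finite set of arcs from the branches. On this event $\tx[0]=\theta_j^{-1}(\phi_s(x[0]))$ for one of finitely many maps $\theta_j^{-1}\circ\phi_s$. Each is real-analytic on a compact interval and has a real-analytic inverse.

The roles of $x$ and $\tx$ can therefore be exchanged, and we may assume that $x$ has the larger bandwidth $\Omega'$. Theorem~\ref{th:rigid}, applied with $\Omega'T/\pi\le\rho$ in place of $\rho$, gives $\tx=cx$ with $c=\pm1$. If all the maps are increasing, then $c=1$.
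\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Let $p_M$ be the supremum of $\Pr((x[0],z[0])\in\Gamma)$ over $\Gamma\in\mathcal C_M$. This probability is upper semicontinuous in $\Gamma$, so the supremum is attained at some $\Gamma_*$. Since $\lim_Mp_M\ge p$, condition \eqref{eq:rate} gives $p_M>\rho+q^*$ for all large $M$. Fix such an $M$.

By the ergodic theorem, almost every realization has three properties: $\operatorname{emp}(x,s,z)$ converges weakly to the law of the system, $\|x\|^2/n\to1$, and the fraction of indices with $(x[k],z[k])\in\Gamma_*$ tends to $p_M$. Fix such a realization. For each $\delta$, the true $x$ is feasible for large $n$, so the maximal count is at least $(p_M-o(1))n$.

Suppose that the conclusion fails. Then there are $\delta_i\to0$, $n_i\to\infty$ and maximizers $(\tx_i,\Gamma_i)$ whose errors stay above a positive constant and whose counts are at least $(p_M-o(1))n_i$. The laws $\operatorname{emp}(x,s,z,\tx_i)$ are tight. Along a subsequence they converge to a stationary law $\nu$, and $\Gamma_i\to\Gamma\in\mathcal C_M$. Under $\nu$, the triple $(x,s,z)$ has its true law, and the law of $\tx$ belongs to $\mathcal G$.

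At each counted index, $(\tx_i[k],z[k])$ is within $2\delta_i$ of $\Gamma_i$. The portmanteau theorem, applied to closed neighborhoods of $\Gamma$, gives
\begin{equation}\label{eq:consensus}
\nu\big((\tx[0],z[0])\in\Gamma\big)\ge p_M .
\end{equation}

Decompose $\nu$ into ergodic components. The laws of $(x,s,z)$ and of $\tx$ are ergodic, so they are unchanged in almost every component. Let $r$ be the probability of the event in \eqref{eq:consensus} in such a component. If $r\ge p_M$, Proposition~\ref{prop:agree} gives $\tx=\pm x$. Then $r\le p_M$, by the definition of $p_M$ and the symmetry of $\mathcal C_M$. Hence $r\le p_M$ in almost every component, and \eqref{eq:consensus} forces $r=p_M$ in almost every component. It follows that $\nu$-a.s.\ $\tx=x$ or $\tx=-x$.

The error $\Err_w(\tx_i,x)$ is the integral, against $\operatorname{emp}(x,s,z,\tx_i)$, of the continuous function
\[
\min_\pm\frac1w\sum_{k=0}^{w-1}(\tx[k]\pm x[k])^2,
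\]
which vanishes $\nu$-a.s. Both $x[0]^2$ and $\tx[0]^2$ have mean $1$ under $\nu$, and their empirical means have upper limit at most $1$. They are thus uniformly integrable along the sequence, and $\Err_w(\tx_i,x)\to0$. This is a contradiction.

For increasing branches, repeat the argument with $\mathcal C_M^+$. Proposition~\ref{prop:agree} now gives $\tx=x$, and the integrand may be replaced by $(\tx[0]-x[0])^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
a) Put $\kappa=(\rho-p)/3$, and let $\mu$ be the law of $s[0]$, with entropy $H$. By the ergodic theorem, with probability tending to one the state sequence has at most $(p+\kappa)n$ regular entries and satisfies $\prod_k\mu(s[k])\ge e^{-(H+1)n}$. At most $e^{(H+1)n}$ sequences $\bar s$ have these properties.

If $\Err_1(\tx,x)\le\epsilon^2$, then $\|x-S\tx\|\le\epsilon\sqrt n$ for one of the $2^n$ diagonal sign matrices $S$. Fix $\bar s$ and $S$. Consider an auxiliary experiment in which the states are frozen at $\bar s$, the branches are extended by zero, and the transient outputs are uniform on their interval, independently of each other and of $x$. The transient densities are bounded, so
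\[
\Pr\big(s=\bar s,\ \|x-S\tx\|\le\epsilon\sqrt n\big)\le C^n\Pr\nolimits_{\rm aux}\big(\|x-S\tx\|\le\epsilon\sqrt n\big).
\]

In the auxiliary experiment, $\tx$ is a function of at most $(p+\kappa)n$ fixed coordinates of $x$ and of independent randomness. Conditioning on these coordinates changes the covariance of $x$ by a matrix of rank at most $(p+\kappa)n$. By (F2) and eigenvalue interlacing, at least $\kappa n$ eigenvalues above $\sigma^2$ remain. By \eqref{eq:ball}, the right side is at most $C^n\epsilon^{\kappa n}$. Sum over $\bar s$ and $S$, and take $\epsilon$ small.

b) Assign the integers independently to sets $E_0,E_1,E_2,E_3$ with probabilities $p-q$, $q$, $q$ and $1-p-q$. Let $Q$ project onto the elements of $\operatorname{ran}B$ that vanish on $E_0$. Applying \eqref{eq:rank} to $1_{E_0}B$ gives $\tau(Q)\ge\rho-(p-q)>0$. With independent standard Gaussian white noise $\xi$, put
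\[
x=B\xi/\sqrt\rho,\qquad x'=(B-2Q)\xi/\sqrt\rho .
\]
We have $(B-2Q)^2=B$, and the cross-covariance is symmetric. Given the sets, $x$ and $x'$ are therefore exchangeable and have a flat spectrum on the band. They agree on $E_0$.

Let $z=x$ on $E_0\cup E_1$ (regular), $z=x'$ on $E_2$ (transient) and $z=0$ on $E_3$ (saturated). This system is a factor of an i.i.d.\ sequence, so it is a switching encoder with parameters $p$ and $q$. Exchanging $x$ with $x'$ and $E_1$ with $E_2$ preserves $z$ and the joint law. Hence $(x,z)$ and $(x',z)$ have the same law. An estimator with $\Err_1\to0$ for $x$ would also have this property for $x'$, which would force $|x[0]|=|x'[0]|$ a.s.

However, $x[0]^2-x'[0]^2$ is a nonzero multiple of $(Q\xi)[0]\cdot((B-Q)\xi)[0]$. Given the sets, the two factors are Gaussian with variances $Q_{00}$ and $(B-Q)_{00}$. The first variance is positive with positive probability. The second vanishes only if the zeroth column of $B$ vanishes on $E_0$. That has probability zero, because this column has infinitely many nonzero entries and $p>q$. So $|x[0]|\ne|x'[0]|$ with positive probability, a contradiction.
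\end{proof}

\section{Conclusion}\label{sec:concl}

For Gaussian low-pass inputs, the ability to undo a folding circuit does not depend on the modulo law or on calibration. Oversampling by any factor above one identifies the circuit and the signal together, up to a gain. Hysteresis, uneven folds and nonlinear segments leave the critical sampling rate unchanged. Only saturated and transient samples can raise it, by the amounts given in Theorems~\ref{th:stable} and~\ref{th:converse}.

\subsection{Future Work}
\begin{enumerate}
\item Theorem~\ref{th:stable} is proved by compactness. Explicit bounds on the noise level and the record length, and an efficient replacement for Algorithm~\ref{alg}, remain to be found.
\item Corollary~\ref{cor:FKB} treats the deterministic transients of \cite{FKB} as arbitrary errors. They do carry information, and we have not determined whether the Nyquist rate itself suffices for them.
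\item Step~1 of Theorem~\ref{th:rigid} needs only two continuous derivatives, and analyticity enters in Step~2. It is open whether it can be removed, and whether the results extend to multiband signals and images.
\end{enumerate}

\end{document}
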